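# Joint exceedances and the outliers of elliptic random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the eigenvalues outside the limiting ellipse of a random matrix whose pairs $(X_{ij},X_{ji})$ are i.i.d. and centered with unit variances. Asymptotically there are none if and only if $x^2P(|X_{12}X_{21}|>x)\to0$. This proves the sufficiency of the condition $E|X_{12}X_{21}|^2<\infty$ proposed by Bordenave, Chafaï and García-Zelada, and sharpens it to an exact criterion. At the threshold, the outliers are explicit functions of the exceedances of the products $X_{ij}X_{ji}$. Beyond it, these products determine a Fréchet limit for the spectral radius, also for entries of infinite variance. The proofs estimate a cycle expansion of the determinant.

## 1. Introduction

In a large ecosystem, the effect $X_{ij}$ of species $j$ on species $i$ is usually correlated with the reverse effect $X_{ji}$ (Allesina and Tang, 2012). The same holds for the couplings of a partially symmetric neural network (Sommers et al., 1988). In both cases linear stability is decided by the outermost eigenvalues of $\mathbf X=(X_{ij})_{1\le i,j\le n}$.

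Motivated by such models, we consider *elliptic* matrices. The pairs $(X_{ij},X_{ji})$, $i<j$, are independent copies of a complex random vector $(\xi,\xi')$. The diagonal entries are i.i.d. and independent of these pairs. Unless stated otherwise, we assume that
$$
E\xi=E\xi'=EX_{11}=0,\qquad E|\xi|^2=E|\xi'|^2=1,\qquad E|X_{11}|^2<\infty. \tag{1.1}
$$
Put $\eta=\xi\xi'$ and $\tau=E\eta$. For real entries and $|\tau|<1$, the empirical eigenvalue distribution of $\mathbf X/\sqrt n$ converges to the uniform law on an ellipse with semi-axes $1\pm|\tau|$. Nguyen and O'Rourke (2015) proved this elliptic law under (1.1) alone. It leaves room for $o(n)$ outliers, and one outlier is enough to destroy stability.

The two extreme cases are well understood.

- For Hermitian matrices, outliers are absent exactly when $x^4P(|\xi|>x)\to0$; see Bai and Yin (1988) and Lee and Yin (2014). Heavier tails were treated by Soshnikov (2004) and Auffinger, Ben Arous and Péché (2009), and the borderline case by Diaconu (2023).
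- For i.i.d. entries, two moments suffice. This was conjectured by Bordenave, Caputo, Chafaï and Tikhomirov (2018) and proved by Bordenave, Chafaï and García-Zelada (2022).

Section 1.1.5 of the last paper proposes, on heuristic grounds, that the condition interpolating between these cases is
$$
E\big(|\xi|^2|\xi'|^2\big)<\infty. \tag{1.2}
$$
To our knowledge this has remained open. O'Rourke and Renfrew (2014) exclude outliers for real entries with finite fourth moments, and Alt and Krüger (2022) obtain finer results assuming all moments. François and García-Zelada (2023) analyze the characteristic polynomial in the Gaussian case. For infinite variance, Campbell and O'Rourke (2022) study the limiting empirical distribution.

We prove that (1.2) suffices, find the necessary and sufficient condition, and describe the outliers when it fails. Janßen and Drees (2018) decide by a linear program in the logarithms of the factors how products of heavy-tailed variables most easily become large, and the dual solution tells which moments matter. A similar program for the products of entries along cycles gives a heuristic reading of our results.

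As in Basak and Zeitouni (2020) and Bordenave, Chafaï and García-Zelada (2022), eigenvalues are treated as zeros of a random analytic function. At the threshold this function need not be tight, and its second moment can grow like a power of $n$. We remove the divergence by a zero-free factor, which acts as a change of measure within the class of elliptic matrices.

Section 2 sets up the cycle expansion. Section 3 states the results, of which Theorem 3.3 is the central one. The proofs are in Section 4, with auxiliary results collected in Section 4.4.

### Notations and conventions

We write $\rho(\mathbf X)$ for the spectral radius, $(n)_k=n(n-1)\cdots(n-k+1)$, and $[u^k]f$ for the $k$-th Taylor coefficient of $f$ at $0$. Eigenvalues and zeros are counted with multiplicity. The constant $C$ may change from line to line.

For $t\in\mathbb C$ with $|t|\le1$ let
$$
J_t(u)=\frac1u+tu .
$$
This map is conformal on $0<|u|<1$. For $0<r\le1$, the complement of $J_t(\{0<|u|<r\})$ is a closed filled ellipse, centered at $0$, with semi-axes $1/r\pm|t|r$. For $r=1$ we denote it by $\mathcal E_t$. Thus $\mathcal E_0$ is the unit disc and $\mathcal E_1=[-2,2]$.

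## 2. Cycle expansion of the characteristic polynomial

**Definition 2.1.** A *cell* is a loop $\{i\}$, an edge $\{i,j\}$, or an undirected cycle of length at least $3$ (a *long cycle*) on $\{1,\dots,n\}$. Its size $|\mathsf C|$ is its number of vertices. The *position* of a loop is $\{i\}$, and the positions of any other cell are the pairs $\{i,j\}$ it traverses. A *packing* is a set of vertex-disjoint cells.

Given a matrix $\mathbf x=(x_{ij})$ and numbers $\mathbf y=(y_e)$ indexed by the edges, define weights by $W(\{i\})=x_{ii}$ and $W(e)=y_e$. For a long cycle, $W(\mathsf C)$ is the sum over its two orientations of the product of the $x_{ij}$ along it. Put
$$
D_k=\sum_{\substack{\text{packings }\mathcal F\\ \text{of total size }k}}\ \prod_{\mathsf C\in\mathcal F}\big(-W(\mathsf C)\big).
$$

Let $H_m(z;t)=\sum(-t/n)^{|\mathcal M|}z^{m-2|\mathcal M|}$, summed over all matchings $\mathcal M$ of $m$ points. Then $H_0=1$, $H_1=z$ and
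$$
H_{m+1}=zH_m-\frac{mt}{n}H_{m-1},\qquad \partial_tH_n=-\frac{n-1}2H_{n-2}. \tag{2.1}
$$
These are rescaled Hermite polynomials (cf. Godsil and Gutman, 1981). In particular, the zeros of $H_n$ lie in $\sqrt t\,[-2,2]$, which is contained in $\mathcal E_t$ if $|t|\le1$.

**Lemma 2.2.** *The polynomial*
$$
Q(z;t,\mathbf x,\mathbf y)=\sum_{k=0}^nD_k\,H_{n-k}(z;t)
$$
*depends on $t$ and $\mathbf y$ only through the numbers $y_e+t/n$. If $y_{ij}+t/n=x_{ij}x_{ji}$ for all $i<j$, it equals $\det(z-\mathbf x)$.*

*Proof.* Give each edge the weight $y_e+t/n$, and sum $z^{n-k}\prod(-W(\mathsf C))$ over all packings, $k$ being the total size. Expanding each edge weight into its two summands yields $Q$. If the edge weights are $x_{ij}x_{ji}$, the same sum is the Leibniz formula with permutations decomposed into cycles. ∎

Thus cycles of length two, the only ones that contain dependent entries, can be handled separately from all others.

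## 3. Extremal eigenvalues of elliptic matrices

We first give a heuristic in terms of linear optimization. Suppose that the entries have tail index $\alpha$ and that $|\eta|$ has tail index $\beta$. A cycle of length $k$ with product $n^{k\lambda}$ is a candidate for an eigenvalue of modulus $n^\lambda$. For $k\ne2$ its entries are independent. If they have sizes $n^{\kappa_i}$, the cheapest way to reach this product solves
$$
\text{find }\boldsymbol\kappa\ge\mathbf0\text{ such that }\sum_{i=1}^k\kappa_i\ge k\lambda,\qquad \alpha\sum_{i=1}^k\kappa_i\to\min! \tag{3.1}
$$
The dual program maximizes $k\lambda p$ over $0\le p\le\alpha$, and a feasible $p<\alpha$ gives the Markov bound $O(n^{-pk\lambda})$. There are at most $n^k$ cycles of length $k$, so one value of $p$ with $p\lambda>1$ controls all these lengths. For $k=2$ a joint exceedance of $X_{ij}$ and $X_{ji}$ is needed, and $n^2$ trials reach $\lambda=1/\beta$.

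Cancellation in sums can be exploited with $p$-th moments only for $p\le2$. To isolate the effect of the joint exceedances, we therefore need
$$
\beta\le p\le\min(\alpha,2).
$$
At the edge of the ellipse we have $\lambda=1/2$, so $p=2$ is forced and there is no slack. This is the setting of Theorems 3.1 and 3.3. The case with slack is Theorem 3.5.

**Theorem 3.1.** *Under (1.1), the following are equivalent.*

(a) *$x^2P(|\eta|>x)\to0$ as $x\to\infty$.*

(b) *For every $\epsilon>0$, with probability tending to one, all eigenvalues of $\mathbf X/\sqrt n$ lie within distance $\epsilon$ of $\mathcal E_\tau$.*

**Remark 3.2.** Condition (1.2) implies (a). For real entries and $|\tau|<1$, condition (a) and the elliptic law give $\rho(\mathbf X)/\sqrt n\to1+|\tau|$ in probability. If $\xi$ and $\xi'$ are independent, (a) always holds. If $\xi'=\bar\xi$, it is the Hermitian criterion quoted in the introduction.

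The next theorem identifies the outliers. It allows a general scale, and $n$ may run through any infinite set of integers.

**Theorem 3.3.** *Assume (1.1). Let $s_n\ge n$ be such that $\tau n/s_n\to t$ and*
$$
\sup_n\sup_{0<x\le1}x^2n^2P(|\eta|>xs_n)<\infty,\qquad \lim_{K\to\infty}\limsup_{n\to\infty}n^2P(|\eta|>Ks_n)=0. \tag{3.2}
$$
*Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\mathbf X/\sqrt{s_n}$, and put $b_{ij}=X_{ij}X_{ji}/s_n$. Then for every continuous $\varphi:\mathbb C\to\mathbb R$ that vanishes on a neighborhood of $\mathcal E_t$,*
$$
\sum_{l=1}^n\varphi(\lambda_l)-\sum_{\substack{i<j\\|b_{ij}|>1}}\ \sum_{\pm}\varphi\Big(\pm\Big(\sqrt{b_{ij}}+\frac t{\sqrt{b_{ij}}}\Big)\Big)\longrightarrow0\quad\text{in probability}. \tag{3.3}
$$

**Remark 3.4.** For $s_n=n$, condition (3.2) means that $\sup_xx^2P(|\eta|>x)<\infty$.

Suppose that $x^2P(|\eta|>x)\to c\in(0,\infty)$, and that the law of $\eta/|\eta|$ given $|\eta|>x$ converges weakly to $\theta$. Then the $b_{ij}$ with $|b_{ij}|>1$ converge to a Poisson process with intensity $c\,r^{-3}\,dr\,\theta(dw)$ in polar coordinates $b=rw$, $r>1$. By (3.3), the outliers converge to its image under $b\mapsto\pm(\sqrt b+\tau/\sqrt b)$.

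**Theorem 3.5.** *Instead of (1.1), assume that all entries have a finite $p$-th moment for some $p\in(0,2]$, and that they are centered if $p>1$. Let $|\eta|$ be regularly varying with index $-\beta$, where $0<\beta<p$, and let $\binom n2P(|\eta|>s_n)\to1$. Then, in the notation of Theorem 3.3,*
$$
\sum_l\varphi(\lambda_l)-\sum_{i<j}\sum_\pm\varphi\big(\pm\sqrt{b_{ij}}\big)\longrightarrow0\quad\text{in probability}
$$
*for every continuous $\varphi$ that vanishes near $0$. In particular, $P(\rho(\mathbf X)^2\le xs_n)\to\exp(-x^{-\beta})$ for $x>0$.*

We do not consider almost sure convergence, nor the case of infinite variance with $\beta\ge\alpha$.

The idea behind Theorem 3.3 is as follows. Substitute $z=J_t(u)$ and divide the characteristic polynomial by $H_n$. The result is close to a zero-free function times $\prod_e(1-u^2y_e)$, where $y_e$ is a centered version of $b_e$. The zeros of this product give (3.3). The difficulty is that $\sum y_e$ and $\sum y_e^2$ can be of order $\sqrt{\log n}$ and $\log n$. We therefore multiply by $\exp\sum_e(u^2y_e+u^4y_e^2/2)$. The squared modulus of this factor tilts each pair separately, and under the tilted law the divergent terms cancel.

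**Example 3.6.** Let $Z_1,\dots,Z_m$ be independent with $P(Z_l>x)=1/x$ for $x\ge1$. Let $|\xi|$ and $|\xi'|$ be multiples of $\prod Z_l^{a_l}$ and $\prod Z_l^{a_l'}$. If $a_l+a_l'$ has a unique and positive maximum, then Theorem 3.3 of Janßen and Drees (2018) shows that $P(|\eta|>x)\sim cx^{-\beta}$ for some $c>0$. Here $\beta$ is the value of
$$
\text{find }\boldsymbol\kappa\ge\mathbf0\text{ such that }\sum_l(a_l+a_l')\kappa_l\ge1,\qquad\sum_l\kappa_l\to\min!
$$

For instance, let $0<a,d<1/2$, let $\varepsilon$ be an independent symmetric sign, take a zero diagonal, and put
$$
\xi=\varepsilon\sqrt{(1-2a)(1-2d)}\,Z_1^aZ_2^{d},\qquad \xi'=\varepsilon\sqrt{(1-2a)(1+2d)}\,Z_1^aZ_2^{-d}.
$$
Then (1.1) holds, $\tau=\sqrt{1-4d^2}$ and $\beta=1/(2a)$.

- For $a<1/4$ there are no outliers. This is true even for $d>1/4$, when the fourth moment is infinite and the operator norm of $\mathbf X/\sqrt n$ diverges.
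- For $a=1/4$, Remark 3.4 applies with $c=\tau^2/4$.
- For $a>1/4$, the spectral radius of $\mathbf X$ is of order $n^{2a}$.

## 4. Proofs and auxiliary results

### 4.1. Proof of Theorem 3.1

We use Theorem 3.3, which is proved in Section 4.2. If (a) holds, it applies with $s_n=n$, and $P(\max|b_{ij}|>1)\to0$. Taking $\varphi(z)=\min\{1,(d(z,\mathcal E_\tau)/\epsilon-1/2)_+\}$, where $d$ denotes the distance, gives (b).

Now suppose that (a) fails, and put $T(x)=P(|\eta|\ge x)$.

If $x^2T(x)$ is bounded, Theorem 3.3 again applies with $s_n=n$. Along a subsequence, $n^2P(|\eta|>2n)$ is bounded away from zero, and hence so is $P(\max|b_{ij}|>2)$. The set $J_\tau(\{0<|u|\le2^{-1/2}\})$ has positive distance from $\mathcal E_\tau$. So (3.3) contradicts (b).

If $x^2T(x)$ is unbounded, we select suitable scales, in the manner of Pólya peaks. The function $T$ is upper semicontinuous, and $xT(x)\to0$ because $E|\eta|\le1$. Let $x_j'$ maximize $x^2T(x)$ on $[0,j]$, and let $x_j$ maximize $xT(x)$ on $[x_j',\infty)$. Then $x_j^2T(x_j)\to\infty$, and
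$$
x^2T(x)\le x_j^2T(x_j)\quad(x\le x_j),\qquad xT(x)\le x_jT(x_j)\quad(x\ge x_j).
$$
Take $n=\lfloor T(x_j)^{-1/2}\rfloor$ and $s_n=x_j/2$. Along a subsequence, (3.2) holds and $s_n/n\to\infty$, so that $t=0$. Moreover $P(\max|b_{ij}|\ge2)\to1-e^{-1/2}$. By (3.3), $\rho(\mathbf X)>\sqrt{s_n}$ with probability bounded away from zero. This again contradicts (b). ∎

### 4.2. Proof of Theorem 3.3

Fix $K\ge1$, and put $N=\binom n2$ and
$$
\mathbf x=\mathbf X/\sqrt{s_n},\qquad \hat b_e=b_e1_{\{|b_e|\le K\}},\qquad t_n=nE\hat b_e,\qquad y_e=\hat b_e-t_n/n .
$$
Then $|t_n|\le1$ and $t_n\to t$. By (3.2), $P(|\hat b_e|>x)\le C(nx)^{-2}$ for $0<x\le K$. Integrating this bound, and treating $x\le1/n$ trivially, we get for a generic $y=y_e$
$$
|y|\le K+1,\qquad E|y|\le\frac2n,\qquad E|y|^2\le\frac{C\log n}{n^2},\qquad E|y|^3\le\frac C{n^2}. \tag{4.1}
$$
Here and below, constants may depend on $K$. With $z=J_{t_n}(u)$, define
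$$
q_n(u)=\frac{Q(z;t_n,\mathbf x,\mathbf y)}{H_n(z;t_n)},\qquad G_n(u)=\prod_ee^{u^2y_e+u^4y_e^2/2},\qquad B_n(u)=G_n(u)\prod_e(1-u^2y_e).
$$
These functions are holomorphic in the unit disc and equal $1$ at $u=0$. Since $|(1-w)e^{w+w^2/2}|\le e^{C|w|^3}$ for all $w\in\mathbb C$, (4.1) shows that $\sup_{|u|\le1}|B_n(u)|$ is tight.

**Proposition 4.1.** *For every $r_0<1$ there are random polynomials $h_n$ such that*
$$
\sup_{|u|\le r_0}\big|q_nG_ne^{-h_n}-B_n\big|\longrightarrow0\quad\text{in probability}.
$$

*Proof.* Fix $r_0<r_1<r<1$. Let $X_{ij}^M=X_{ij}1_{\{|X_{ij}|\le M\}}-E(X_{ij}1_{\{|X_{ij}|\le M\}})$. Choose $R=R(M)\to\infty$ such that $\|X_{ij}-X_{ij}^M\|_2\le R^{-2}$ for all $i,j$. For complex $|\zeta|\le R$ put
$$
\mathbf x^\zeta=\frac{\mathbf X^M+\zeta(\mathbf X-\mathbf X^M)}{\sqrt{s_n}},\qquad f_n^\zeta(u)=G_n(u)\,\frac{Q(z;t_n,\mathbf x^\zeta,\mathbf y)}{H_n(z;t_n)} .
$$
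The variables $y_e$ are left unchanged. Note that $f_n^1=q_nG_n$, and that $nE|x^\zeta_{ij}|^2\le(1+1/R)^2$ for $i\ne j$.

*Step 1: change of measure.* We show that for all large $M$,
$$
\limsup_{n\to\infty}\ \sup_{|u|=r,\ |\zeta|\le R}E|f_n^\zeta(u)|^2\le C, \tag{4.2}
$$
where $C$ does not depend on $M$.

Fix $|u|=r$. We have $|G_n(u)|^2=\prod_e\omega(y_e)$, where, since $y$ is bounded,
$$
\omega(y)=e^{2\operatorname{Re}(u^2y)+\operatorname{Re}(u^4y^2)}=1+2\operatorname{Re}(u^2y)+2\operatorname{Re}(u^4y^2)+r^4|y|^2+O(|y|^3).
$$
Let $\tilde E$ denote expectation after the law of each pair has been reweighted by $\omega(y_e)/E\omega$. The pairs remain i.i.d. Put $v=NE|y|^2$ and $v'=NEy^2$, which are both $O(\log n)$, and put $\nu=\tilde Ey$. By (4.1) and $Ey=0$,
$$
\begin{aligned}
N\log E\omega&=2\operatorname{Re}(u^4v')+r^4v+O(1),\\
N\nu&=u^2v'+\bar u^2v+O(1),\\
N\tilde E|y-\nu|^2&\le v+O(1).
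\end{aligned}\tag{4.3}
$$

Next consider $x_{ij}^\zeta$ for $i\ne j$. Since $|\omega-1|\le C|y|$, the Cauchy–Schwarz inequality gives $|\tilde Ex_{ij}^\zeta|^2=O(n^{-3}\log n)$. Also, $\omega$ is bounded and tends to $1$ pointwise as a function of $(\xi,\xi')$, uniformly in $u$. Dominated convergence therefore gives, uniformly in $u$ and $\zeta$,
$$
n\big(\tilde E|x^\zeta_{ij}|^2+2n|\tilde Ex^\zeta_{ij}|^2\big)\le(1+1/R)^2+o(1).
$$
Take $M$ so large that $(1+1/R)^2r\le1$.

Put $t'=t_n+n\nu$, so that $|t'-t_n|=O(n^{-1}\log n)$. By Lemma 2.2,
$$
Q(z;t_n,\mathbf x^\zeta,\mathbf y)=Q(z;t',\mathbf x^\zeta,\mathbf y-\nu).
$$
Lemma 4.3, applied under the reweighted law, yields
$$
\tilde E|Q|^2\le C\,|H_n(z;t')|^2\,e^{r^4v}.
$$
By Lemma 4.2(c) and (4.3),
$$
\Big|\frac{H_n(z;t')}{H_n(z;t_n)}\Big|^2=e^{-2\operatorname{Re}(u^2N\nu)+o(1)}=e^{-2\operatorname{Re}(u^4v')-2r^4v+O(1)} .
$$
Now $E|f_n^\zeta(u)|^2=(E\omega)^N\,\tilde E|Q|^2/|H_n(z;t_n)|^2$. The three exponents add up to
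$$
\big(2\operatorname{Re}(u^4v')+r^4v\big)+r^4v-\big(2\operatorname{Re}(u^4v')+2r^4v\big)+O(1)=O(1),
$$
which proves (4.2).

*Step 2: truncation.* The function $f_n^\zeta(u)$ is a polynomial in $\zeta$. By (4.2) and Parseval's identity on $|\zeta|=R$, its $j$-th coefficient has $L^2$ norm at most $CR^{-j}$ for large $n$. Cauchy's formula in $u$ then gives
$$
\limsup_nE\sup_{|u|\le r_1}|f_n^0|^2\le C,\qquad \limsup_nE\sup_{|u|\le r_1}|f_n^1-f_n^0|^2\le CR^{-2}. \tag{4.4}
$$

*Step 3: Taylor coefficients.* Fix $M$ and $m$. In this step $W$ and $D_k$ are formed from $\mathbf x^0$ and $\mathbf y$. Let
$$
\Pi(u)=\prod_{\text{all cells}}\big(1-W(\mathsf C)u^{|\mathsf C|}\big).
$$
As a function of $u$, the ratio $H_{n-j}/H_n$ vanishes to order $j$ at $0$. By Lemma 4.2(b) it equals $u^j+O(1/n)$ on $|u|=r$. Together with Lemma 4.4, this gives for fixed $k$
$$
[u^k]\big(f_n^0/G_n-\Pi\big)=O_P(n^{-1/3}).
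$$
By (4.1), each fixed coefficient of $G_n$ is bounded in probability by a power of $\log n$. Hence
$$
[u^k]\big(f_n^0-G_n\Pi\big)\to0\quad\text{in probability}. \tag{4.5}
$$

The function $G_n\Pi$ is $B_n$ times the product over the cells of size different from $2$. Define
$$
h_n(u)=-\sum_{|\mathsf C|\le m,\ |\mathsf C|\ne2}\Big(W(\mathsf C)u^{|\mathsf C|}+\tfrac12W(\mathsf C)^2u^{2|\mathsf C|}\Big).
$$
The weights of distinct cells of a given size $\ell\neq2$ are orthogonal. The sum of their second moments is at most $E|X_{11}|^2$ for $\ell=1$, and at most $(n^\ell/2\ell)\cdot4n^{-\ell}\le1$ for $\ell\ge3$. Therefore
$$
E\sup_{|u|\le r_1}|h_n|\le C\quad\text{uniformly in }n,\ M\text{ and }m. \tag{4.6}
$$
For fixed $M$ and $\ell\ne2$ we also have $\sum_{|\mathsf C|=\ell}|W(\mathsf C)|^3=O(n^{-\ell/2})$. So the logarithm of the product over cells of size different from $2$ agrees with $h_n$ up to order $m$, with errors $O(n^{-1/2})$. By (4.5), (4.6) and the tightness of $B_n$,
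$$
[u^k]\big(f_n^0-B_ne^{h_n}\big)\to0\quad\text{in probability},\qquad k\le m. \tag{4.7}
$$

*Step 4: conclusion.* As $n\to\infty$, the suprema of $|f_n^0|$, $|B_n|$ and $|h_n|$ on $|u|\le r_1$ are bounded in probability, with bounds that do not depend on $M$ or $m$. By Cauchy's estimates, the Taylor terms of $f_n^0-B_ne^{h_n}$ beyond order $m$ contribute $O_P((r_0/r_1)^m)$ on $|u|\le r_0$. With (4.4), (4.6) and (4.7), we obtain for every $\epsilon>0$
$$
\lim_{M,m\to\infty}\limsup_{n\to\infty}P\Big(\sup_{|u|\le r_0}|f_n^1e^{-h_n}-B_n|>\epsilon\Big)=0 .
$$
Letting $M$ and $m$ grow slowly enough with $n$ completes the proof. ∎

*Proof of Theorem 3.3.* Choose $r'<r_0<1$ such that, for large $n$, $\varphi$ vanishes outside $J_{t_n}(\{0<|u|<r'\})$. Put $F_n=q_nG_ne^{-h_n}$.

On the event $\Omega_K=\{\max|b_e|\le K\}$, Lemma 2.2 shows that $Q$ is the characteristic polynomial of $\mathbf x$. On this event, $J_{t_n}$ maps the zeros of $F_n$ onto the eigenvalues outside $\mathcal E_{t_n}$. The zeros of $B_n$ are the points $\pm y_e^{-1/2}$, and $y_e=b_e-t_n/n$ on $\Omega_K$.

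By Proposition 4.1 and Montel's theorem, $(F_n,B_n)$ is tight as a pair of holomorphic functions on $|u|<r_0$. Every subsequential limit has the form $(B,B)$ with $B(0)=1$. By Skorokhod's representation we may assume that the convergence is almost sure. Hurwitz's theorem then shows that, on compact sets, the zeros of $F_n$ and those of $B_n$ converge to the zeros of $B$, which stay away from $0$.

Written in terms of these zeros, both sums in (3.3) converge to $\sum_{B(u)=0}\varphi(J_t(u))$. Hence their difference, multiplied by $1_{\Omega_K}$, tends to zero in probability. Finally, $\limsup_nP(\Omega_K^c)\to0$ as $K\to\infty$ by (3.2). ∎

### 4.3. Proof of Theorem 3.5

We may assume $p<2$. It suffices to prove (3.3) with $t=0$ at the scale $s=\epsilon s_n$, for every $\epsilon>0$.

Define $\mathbf x$ and $\hat b_e$ at this scale as in Section 4.2. Put $t_n=nE\hat b_e$ if $p>1$ and $t_n=0$ if $p\le1$, and let $y_e=\hat b_e-t_n/n$. Karamata's theorem gives $n^2E|\hat b_e|^p=O(1)$. Hence $t_n\to0$ and $n^2E|y|^p=O(1)$. Since $s=n^{2/\beta+o(1)}$ and $p>\beta$, we also have
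$$
\epsilon_n:=n\max_{i,j}E|x_{ij}|^p\to0 .
$$
This is the slack in the dual of (3.1).

Define $q_n$ as before, and now let $B_n(u)=\prod_e(1-u^2y_e)$. Fix $|u|=r<1$. Lemma 4.5 gives $E|B_n(u)|^p\le C$. We split $q_n-B_n$ into three sums and bound the $p$-th moment of each by Lemma 4.5. In doing so we use that a packing is determined by its positions, and that $|H_{n-k}/H_n|\le C^k$ by Lemma 4.2(a).

- Packings that contain a loop or a long cycle contribute at most
$$
e^{Cn^2E|y|^p}\Big(\exp\sum_{\ell\ge1}(C\epsilon_n)^\ell-1\Big)\to0 .
$$
- Packings that consist of edges only occur in both $q_n$ and $B_n$. Their differences contribute at most
$$
\sum_{j\le n/2}\frac{(Cn^2E|y|^p)^j}{j!}\,\Big|\frac{H_{n-2j}}{H_n}-u^{2j}\Big|^p,
$$
which tends to zero by Lemma 4.2(b) and dominated convergence.
- Sets of edges that are not packings occur only in $B_n$. Each contains two adjacent edges, so together they contribute at most $Cn^3(E|y|^p)^2e^{Cn^2E|y|^p}\to0$.

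These bounds are uniform on $|u|=r$. The $p$-th power of the modulus of a holomorphic function is subharmonic. So on every smaller disc, $\sup|B_n|$ is tight and $\sup|q_n-B_n|\to0$ in probability. The argument following Proposition 4.1 now applies with $F_n=q_n$.

The statement on $\rho(\mathbf X)$ follows because $\max|b_{ij}|$ has the stated Fréchet limit. ∎

### 4.4. Auxiliary results

**Lemma 4.2.** *Let $0<r<1$, $|u|=r$, $|t|\le1$ and $z=J_t(u)$. Suppose that $\delta:=1/n+|t'-t|=O(n^{-1}\log n)$. For large $n$, the ratios $R_k=H_{n-k}(z;t')/H_n(z;t')$ are well defined, and the following hold uniformly in $u$, $t$ and $t'$.*

(a) *$|R_k|\le C^k$ and $(n)_kn^{-k}|R_k|^2\le(r^2+C\delta)^k$ for $0\le k\le n$.*

(b) *$R_k=u^k+O(\delta)$ for each fixed $k$.*

(c) *$H_n(z;t')/H_n(z;t)=\exp\big(-n(t'-t)u^2/2+o(1)\big)$.*

*Proof.* For $0<a\le1$ put $g(a)=a^{-1/2}J_t^{-1}(z/\sqrt a)$, and let $g(0)=1/z$. The set $J_t(\{0<|u|\le r\})$ is the complement of a convex set containing $0$, so it contains $z/\sqrt a$. Thus
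$$
1/g=z-atg,\qquad a|g|^2\le r^2,\qquad g(1)=u .
$$
It follows that $|g|\le2/|z|\le2r/(1-r^2)$, and that $g'=tg^3/(1-atg^2)$ is bounded.

Put $a_j=j/n$, $g_j=g(a_j)$, $m_j=H_{j-1}(z;t')/H_j(z;t')$ and $e_j=|m_j-g_j|$. We show by induction that $m_j$ is well defined and that $e_j\le C_1\delta$. Since $m_1=g(0)$, we have $e_1\le C/n$. By (2.1), $1/m_{j+1}=z-a_jt'm_j$, so
$$
m_{j+1}-g_j=\frac{g_j^2\Delta_j}{1-g_j\Delta_j},\qquad \Delta_j=a_j(t'm_j-tg_j).
$$
If $e_j\le C_1\delta$, then $|\Delta_j|\le a_j(e_j+C\delta)=o(1)$. Since $a_j|g_j|^2\le r^2$, we get for large $n$
$$
e_{j+1}\le re_j+C_2\delta,
$$
where $C_2$ does not depend on $C_1$. Choosing $C_1\ge C_2/(1-r)$ large enough closes the induction.

Parts (a) and (b) follow from $R_k=\prod_{j>n-k}m_j$ and $(n)_kn^{-k}=\prod_{j>n-k}a_j$. By (2.1) and (b), the logarithmic derivative of $H_n(z;\cdot)$ on the segment from $t$ to $t'$ is $-nu^2/2+O(n\delta)$. Since $n\delta^2\to0$, part (c) follows. ∎

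**Lemma 4.3.** *In the setting of Lemma 4.2, put $w=r^2+C\delta$ with the constant from part (a). Let the triples $(x_{ij},x_{ji},y_{ij})$, $i<j$, be i.i.d., and let the $x_{ii}$ be i.i.d. and independent of them. Assume that $Ey=Ex_{11}=0$, that $nE|x_{11}|^2\le C_0$, and that*
$$
n\big(E|x_{ij}|^2+2n|Ex_{ij}|^2\big)\le\gamma\qquad(i\ne j).
$$
*If $\gamma w<1$, then*
$$
E|Q(z;t',\mathbf x,\mathbf y)|^2\le\frac{2|H_n(z;t')|^2}{(1-\gamma w)^2}\exp\Big(C_0w+\frac{n^2w^2}2E|y|^2\Big).
$$

*Proof.* Expand each long cycle into its two orientations. On each arc, write $x_{ij}$ as its mean plus a centered variable, and expand again. Let $S_j$ be the sum of the resulting terms of $Q$ in which exactly $j$ arcs carry their mean.

The *support* of a term is the set of positions that carry a centered variable. Terms with different supports are orthogonal.

We claim that at most $2^cn^j$ terms of $S_j$ have a given support, where $c$ is the number of long cycles in that support. Deleting the $j$ mean arcs of a term breaks the affected cycles into $j$ directed paths, some of which may be single vertices. Given the support, each such path is determined by its initial vertex. So the term is determined by the orientations of the $c$ intact cycles, the set of $j$ initial vertices, and the permutation that joins the paths. This gives at most $2^c\binom njj!\le2^cn^j$ possibilities, as claimed.

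Apply the Cauchy–Schwarz inequality within each support, and use $|\sum_jS_j|^2\le2\sum_j2^j|S_j|^2$. Then sum over the choice of mean arcs. Each oriented long cycle receives a factor of at most $2$, and each of its arcs a factor of at most $\gamma/n$. By the exponential formula for labeled structures,
$$
E|Q|^2\le2\sum_k\frac{(n)_k}{n^k}\,|H_{n-k}(z;t')|^2\ [x^k]\exp\Big(C_0x+\frac{n^2x^2}2E|y|^2+2\sum_{\ell\ge3}\frac{(\gamma x)^\ell}\ell\Big).
$$
Lemma 4.2(a) completes the proof. ∎

**Lemma 4.4.** *Let the variables be independent as in Lemma 4.3, and let all of them be centered. Assume that $|x_{ij}|\le C_0n^{-1/2}$ for all $i,j$, and that $y$ satisfies (4.1). Put $\Pi(u)=\prod_{\mathsf C}(1-W(\mathsf C)u^{|\mathsf C|})$. Then for fixed $k$,*
$$
E|D_k|^2=O(\log^kn),\qquad E\big|[u^k]\Pi-D_k\big|^2=O(n^{-1}\log^kn).
$$

*Proof.* Both second moments are sums over two sets $\mathcal F,\mathcal F'$ of cells, each of total size $k$. In the first case both sets are packings, and in the second case neither is. Consider the combined list of the cells of $\mathcal F$ and $\mathcal F'$.

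Each position carries at most two factors $y$ or $\bar y$. So by (4.1), each expectation is $O(n^{-k}\log^kn)$. It vanishes unless every position that occurs belongs to at least two cells of the list. In that case every vertex that occurs lies in at least two cells. The sizes add up to $2k$, so at most $k$ vertices occur. This gives the first bound.

If exactly $k$ vertices occur, each lies in exactly two cells of the list, and these two cells have the same positions at that vertex. Since cells are connected, the two cells coincide. One of them therefore belongs to $\mathcal F$ and the other to $\mathcal F'$, so $\mathcal F$ is a packing. In the second case, then, at most $k-1$ vertices occur, which leaves $O(n^{k-1})$ terms. ∎

The last lemma is an iterated form of the inequality of von Bahr and Esseen (1965).

**Lemma 4.5.** *Let $0<p\le2$, and attach independent random vectors to finitely many positions. For each set $G$ of positions, let $Q_G\in L^p$ be a function of the vectors in $G$. If $p>1$, assume that integrating $Q_G$ over any one of these vectors gives zero. Then*
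$$
E\Big|\sum_GQ_G\Big|^p\le\sum_G6^{|G|}E|Q_G|^p .
$$

*Proof.* For $p\le1$, use the subadditivity of $|\cdot|^p$. For $p>1$ and $a,z\in\mathbb C$, we have
$$
|a+z|^p\le|a|^p+p|a|^{p-2}\operatorname{Re}(\bar az)+6|z|^p,
$$
where the middle term is read as $0$ if $a=0$. For $|z|\le|a|$ this follows from the concavity of $x\mapsto x^{p/2}$, and otherwise from the triangle inequality.

Fix a position $e$, and apply this inequality with $a=\sum_{G\not\ni e}Q_G$ and $z=\sum_{G\ni e}Q_G$. The middle term has mean zero. The claim follows by induction on the number of positions, applied to $a$ and, conditionally on the vector at $e$, to $z$. ∎
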